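# The C\*-algebra of an abelian groupoid extension, without disintegration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ionescu, Kumjian, Renault, Sims and Williams proved that the full and reduced C\*-algebras of an extension of a groupoid $G$ by an abelian group bundle $A$ are those of a pushout twist over $\hat A\rtimes G$. We give a direct, self-contained proof. The isomorphism is the Fourier transform along $A$. The full norms are compared by a Cauchy–Schwarz inequality and the spectral radius formula, and the reduced norms by Plancherel's theorem. We use no disintegration theorem, Fell bundles, crossed products or countability assumptions.

## 1. Introduction

### The theorem

All spaces and groupoids are locally compact Hausdorff. An *extension* $A\to\Sigma\to G$ is a continuous open surjective homomorphism $p:\Sigma\to G$, written $\sigma\mapsto\dot\sigma$, which is the identity on the common unit space $X$. Its kernel $A$ is required to be a bundle of abelian groups $A_u$ with open projection onto $X$. We write $Y*Z$ for a fibre product over $X$, formed with the range map when a factor is a groupoid.

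Suppose that $\Sigma$ and $A$ have Haar systems $\lambda$ and $\beta$. We write $da$ for integration against $\beta$ over the fibre on which the integrand makes sense. Give $G$ the Haar system $\alpha$ determined by

$$\int f\,d\lambda^u=\iint f(\sigma a)\,da\,d\alpha^u(\dot\sigma).\tag{1}$$

Let $\hat A=\bigsqcup_u\hat A_u$ be the dual bundle with its Gelfand topology. Both $\Sigma$ and $G$ act on it by $(\chi\sigma)(a)=\chi(\sigma a\sigma^{-1})$. Put $\Gamma=\hat A\rtimes G$. We obtain an extension and a bundle homomorphism

$$\hat A*A\to\hat A\rtimes\Sigma\to\Gamma,\qquad e:\hat A*A\to\hat A\times\mathbb T,\quad e(\chi,a)=(\chi,\chi(a)).$$

The routine facts implicit in this set-up are verified in the Appendix.

Let $\widetilde\Sigma$ consist of the triples $(\chi,z,\sigma)$ with $(\chi,\sigma)\in\hat A*\Sigma$ and $z\in\mathbb T$, modulo $(\chi,z,a\sigma)\sim(\chi,\chi(a)z,\sigma)$. Its product is $[\chi,z,\sigma][\chi\sigma,w,\tau]=[\chi,zw,\sigma\tau]$.

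**Theorem.**

(a) *The groupoid $\widetilde\Sigma$ is a twist over $\Gamma$, properly isomorphic to the pushout $e_*(\hat A\rtimes\Sigma)$.*

(b) *The Fourier transform (7) below extends to an isomorphism $C^*(\Sigma)\cong C^*(\Gamma;\widetilde\Sigma)$.*

(c) *This isomorphism descends to an isomorphism $C_r^*(\Sigma)\cong C_r^*(\Gamma;\widetilde\Sigma)$.*

For second countable groupoids this is the main theorem of Ionescu, Kumjian, Renault, Sims and Williams [IKRSW2, Theorem 3.2].

### Previous proofs

In [IKRSW2], parts (b) and (c) are deduced from the main results of [IKRSW1], which generalise work of Green [Gr] and of Muhly, Renault and Williams [MRW]. That proof has two stages. First, $C^*(\Sigma)$ is identified with a Green–Renault twisted crossed product of the C\*-bundle with fibres $C^*(A_u)$, defined through a quotient Fell bundle over $G$. Second, this crossed product is identified with $C^*(\Gamma;\widetilde\Sigma)$.

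Renault [R2] extends the result to twisted $\Sigma$ by the same two stages, with his disintegration theorem [R1] as the essential tool. Representations are written in terms of quasi-invariant measures and measurable Hilbert bundles. These data are then transported between $\Sigma$, $G$ and $\Gamma$.

For the full algebras, general forms of the two stages are also available. They are the iterated crossed product theorem of Buss and Meyer [BM, Theorem 6.2] and the recent theorem of Buss, Holkar and Meyer on transformation groupoids [BHM2, §13]. The latter rests on an integration and disintegration theory for Fell bundles on Hilbert modules, which needs no countability.

### What is new

The contribution is the proof. We replace both stages, and the representation theory beneath them, by a direct proof of one estimate. For every representation $L$ of $C_c(\Sigma)$ and every compact $K\subset G$,

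$$\|L(f)\|\le C_K\|\hat f\|_\infty\qquad\text{whenever }\operatorname{supp}f\subset p^{-1}(K).$$

Apart from basic topology, integration and Hilbert module facts, the tools are Stone–Weierstrass, Gelfand theory and Fourier analysis on a single abelian group. No result from the papers above is assumed.

The same argument shows that representations are automatically bounded by the $I$-norm, so disintegration is not hidden in the definition of the full norm. Second countability is never used. We also give a short proof of the general pushout theorem [IKRSW2, Theorem 1.5].

Several ingredients are borrowed. The pushout construction comes from [K, IKRSW2], and the formula for the transform from [IKRSW1, R2]. The form in Lemma 4 is essentially the inner product of $L^2(G,\alpha)\otimes_{C_0(X)}H$, a space used systematically in [BHM1]. The resulting inequality is of Pimsner–Popa type [PP].

## 2. Preliminaries

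Convergence in a space $C_c(Y)$ means uniform convergence with supports in a fixed compact set. By Stone–Weierstrass, finite sums of elementary tensors are dense in $C_c(Y*Z)$. Consequently, integrating out one variable against a Haar system is a continuous map between $C_c$-spaces. We also use that a pullback of an open surjection is an open surjection.

Let $\lambda_u$ be the image of $\lambda^u$ under inversion. On $C_c(\Sigma)$ we have

$$(f*g)(\tau)=\int f(\sigma)g(\sigma^{-1}\tau)\,d\lambda^{r(\tau)}(\sigma),\qquad f^*(\sigma)=\overline{f(\sigma^{-1})},$$

and hence

$$(g^**h)(\rho)=\int\overline{g(\tau)}\,h(\tau\rho)\,d\lambda_{r(\rho)}(\tau).\tag{2}$$

Put $\|f\|_I=\sup_u\max\{\int|f|\,d\lambda^u,\int|f|\,d\lambda_u\}$.

A *representation* of a convolution algebra, twisted or not, is a $*$-homomorphism into some $B(H)$ that takes convergent sequences to weakly convergent ones. The full norm is the supremum over all representations. Requiring representations to be $I$-norm bounded gives the same class, by Proposition 5.

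The reduced norm $\|f\|_r$ is the norm of left convolution by $f$ on the Hilbert module whose inner product $\langle g,h\rangle$ is the restriction of $g^**h$ to the unit space. Equivalently, it is the least $c\ge0$ such that $\langle f*g,f*g\rangle\le c^2\langle g,g\rangle$ for all $g$ in a dense subspace of that module.

By uniqueness of Haar measure, there is a homomorphism $\delta:\Sigma\to(0,\infty)$ with

$$\int k(\sigma a\sigma^{-1})\,d\beta^{s(\sigma)}(a)=\delta(\sigma)\int k\,d\beta^{r(\sigma)}\qquad(k\in C_c(A)).\tag{3}$$

It equals $1$ on $A$. It is continuous because both integrals are continuous in $\sigma$. Thus (1) gives

$$\int f\,d\lambda^u=\int\delta(\sigma)\!\int f(a\sigma)\,da\,d\alpha^u(\dot\sigma),\qquad \int f\,d\lambda_u=\iint f(a\sigma^{-1})\,da\,d\alpha^u(\dot\sigma).\tag{4}$$

For $k\in C_c(A)$ and $\chi\in\hat A$, put $\hat k(\chi)=\int k(a)\overline{\chi(a)}\,da$. The Gelfand topology on $\hat A$ is the weakest one making every $\hat k$ continuous.

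**Lemma 1.**

(i) *The functions $\hat k$ form a dense $*$-subalgebra of $C_0(\hat A)$, and the convolution powers of $k$ satisfy $\lim_n\|k^n\|_I^{1/n}=\|\hat k\|_\infty$.*

(ii) *If $Y$ is a space over $X$ and $h\in C_c(A*Y)$, then $(\chi,y)\mapsto\int h(a,y)\overline{\chi(a)}\,da$ belongs to $C_0(\hat A*Y)$.*

*Proof.* (i) Let $E$ be the commutative Banach algebra obtained by completing $C_c(A)$ in the $I$-norm. The maps $k\mapsto\hat k(\chi)$ are distinct $*$-preserving characters of $E$. By Gelfand theory and Stone–Weierstrass, it suffices to show that $E$ has no other characters.

Let $\omega$ be a character, and choose $k_0\in C_c(A)$ with $\omega(k_0)=1$. Let $C_0(X)$ act on $C_c(A)$ by pointwise multiplication. From $(\psi k)*k_0=(\psi k_0)*k$ we get $\omega(\psi k)=\omega(\psi k_0)\omega(k)$. So $\psi\mapsto\omega(\psi k_0)$ is a character of $C_0(X)$, that is, evaluation at some $u$.

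Thus $|\omega(k)|\le\|\psi k\|_I$ whenever $0\le\psi\le1=\psi(u)$. Shrinking the support of $\psi$ gives $|\omega(k)|\le\int|k|\,d\beta^u$. Hence $\omega$ comes from a character of $L^1(A_u)$, and so from a point of $\hat A_u$.

(ii) This follows from (i) for elementary tensors, and in general by approximation. ∎

## 3. Pushouts: proof of (a)

Let $A\to\Sigma\to G$ be any extension. Let $B$ be an abelian group bundle with open projection onto $X$, on which $G$ acts continuously by automorphisms. Let $e:A\to B$ be a continuous equivariant bundle homomorphism.

A *pushout* $e_*\Sigma$ is an extension $B\to\Sigma'\to G$ in which conjugation induces the given action on $B$, together with a continuous homomorphism $e':\Sigma\to\Sigma'$ over $G$ that extends $e$. An isomorphism of extensions is *proper* if it induces the identity on $B$ and on $G$.

Let $D=B*\Sigma$, with product $(b,\sigma)(b',\tau)=(b(\dot\sigma\cdot b'),\sigma\tau)$. Put $\theta(a)=(e(a)^{-1},a)$ and $N=\theta(A)$.

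**Proposition 2.** *The quotient $D/N$ is a pushout. For every pushout $(\Sigma',e')$, the map $[b,\sigma]\mapsto b\,e'(\sigma)$ is a proper isomorphism $D/N\to\Sigma'$.*

*Proof.* Since $(b,\sigma)\theta(a)=\theta(\sigma a\sigma^{-1})(b,\sigma)$, the subgroup bundle $N$ is normal. The coset relation is closed, being given by $\dot\sigma=\dot\sigma'$ and $b=b'e(\sigma'\sigma^{-1})$. The quotient map is open: the saturation of an open set $U$ is the image of $\{(a,d):\theta(a)d\in U\}$ under the open projection $A*D\to D$. So $D/N$ is a locally compact Hausdorff groupoid.

The surjection $[b,\sigma]\mapsto\dot\sigma$ is continuous and open because $D\to\Sigma\to G$ is. Its kernel is identified with $B$ by the mutually inverse continuous homomorphisms $b\mapsto[b,1]$ and $[b,a]\mapsto b\,e(a)$. Conjugation induces the given action, and $\sigma\mapsto[1,\sigma]$ extends $e$.

For any pushout, $(b,\sigma)\mapsto(b\,e'(\sigma),\sigma)$ is an isomorphism of topological groupoids $D\to\Sigma'\times_G\Sigma$. Its inverse is $(\sigma',\sigma)\mapsto(\sigma'e'(\sigma)^{-1},\sigma)$. The projection $\Sigma'\times_G\Sigma\to\Sigma'$ is a pullback of $p$, hence an open surjection, and its kernel corresponds to $N$. So the stated map is an isomorphism of topological groupoids, and it is visibly proper. ∎

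Apply this to the extension $\hat A\rtimes\Sigma$ of $\Gamma$, with $B=\hat A\times\mathbb T$ and the trivial action on the factor $\mathbb T$. The map $e$ of Section 1 is equivariant by the definition of $\chi\sigma$. Here $D$ is the groupoid of triples $(\chi,z,\sigma)$ and $N=\{(\chi,\overline{\chi(a)},a)\}$. Thus $D/N=\widetilde\Sigma$, which proves (a).

## 4. The Fourier transform

The algebra $C_c(\Gamma;\widetilde\Sigma)$ consists of the $F\in C_c(\widetilde\Sigma)$ with $F(zx)=zF(x)$ for $z\in\mathbb T$. Writing $F(\chi,\sigma)=F[\chi,1,\sigma]$, we identify it with the continuous functions on $\hat A*\Sigma$ that satisfy

$$F(\chi,a\sigma)=\chi(a)F(\chi,\sigma)\tag{5}$$

and $|F|\in C_c(\Gamma)$. The operations are

$$(F*F')(\chi,\tau)=\int F(\chi,\sigma)F'(\chi\sigma,\sigma^{-1}\tau)\,d\alpha^{r(\tau)}(\dot\sigma),\qquad F^*(\chi,\sigma)=\overline{F(\chi\sigma,\sigma^{-1})},$$

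and $\|F\|_I$ is the $I$-norm of $|F|$ on $\Gamma$.

Fourier transforms need not have compact support in $\chi$, so we enlarge this algebra slightly. For compact $K\subset G$, let $\mathcal B_K$ be the space of continuous $F$ that satisfy (5), have $|F|\in C_0(\Gamma)$, and vanish when $\dot\sigma\notin K$. Give it the supremum norm, and put $\mathcal B=\bigcup_K\mathcal B_K$.

Convergence in $\mathcal B$ means uniform convergence within one $\mathcal B_K$. Call $\mathcal C\subset\mathcal B$ *dense* if each $\mathcal B_K$ lies in the uniform closure of $\mathcal C\cap\mathcal B_{K'}$ for some compact $K'$. Multiplying by cutoff functions on $\Gamma$ shows that $C_c(\Gamma;\widetilde\Sigma)$ is dense, with $K'=K$.

Put $m_K=\sup_u\alpha^u(K\cup K^{-1})<\infty$. Then

$$\|F\|_I\le m_K\|F\|_\infty,\qquad\|F*F'\|_\infty\le m_K\|F\|_\infty\|F'\|_\infty\qquad(F\in\mathcal B_K,\ F'\in\mathcal B).\tag{6}$$

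By approximation, the same formulas make $\mathcal B$ a $*$-algebra whose operations preserve convergence.

For $f\in C_c(\Sigma)$ define

$$\hat f(\chi,\sigma)=\delta(\sigma)^{1/2}\int f(a\sigma)\overline{\chi(a)}\,da.\tag{7}$$

For $\varphi\in C_c(G)$ and $k\in C_c(A)$, define elements of $C_c(\Sigma)$ by

$$(\varphi f)(\sigma)=\varphi(\dot\sigma)f(\sigma),\qquad(k\cdot f)(\sigma)=\int k(a)f(a^{-1}\sigma)\,da.$$

Then

$$\widehat{\varphi f}(\chi,\sigma)=\varphi(\dot\sigma)\hat f(\chi,\sigma),\qquad\widehat{k\cdot f}(\chi,\sigma)=\hat k(\chi)\hat f(\chi,\sigma).\tag{8}$$

**Lemma 3.** *The map $f\mapsto\hat f$ is a continuous injective $*$-homomorphism $C_c(\Sigma)\to\mathcal B$ with dense range. Moreover, $\hat f\in\mathcal B_K$ if and only if $\operatorname{supp}f\subset p^{-1}(K)$.*

*Proof.* Clearly $\hat f$ satisfies (5). For $\zeta\in C_c(\Sigma)$, Lemma 1(ii) shows that $\zeta(\sigma)\hat f(\chi,\sigma)$ lies in $C_0(\hat A*\Sigma)$. So $\hat f$ is continuous, and taking $\zeta=1$ on $\operatorname{supp}f$ shows that $|\hat f|\in C_0(\Gamma)$. Continuity in $f$ is immediate from (7). Injectivity and the support statement follow from injectivity of the Fourier transform on each $A_u$.

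By (4),

$$\widehat{f*g}(\chi,\tau)=\delta(\tau)^{1/2}\iiint f(a\sigma)\,g(\sigma^{-1}a^{-1}b\tau)\,\overline{\chi(b)}\,\delta(\sigma)\,db\,da\,d\alpha^{r(\tau)}(\dot\sigma).$$

Substitute $b=a\sigma c\sigma^{-1}$, so that $\delta(\sigma)\,db=dc$ by (3). The integrand becomes

$$f(a\sigma)\overline{\chi(a)}\;g(c\sigma^{-1}\tau)\overline{(\chi\sigma)(c)}.$$

Since $\delta(\tau)=\delta(\sigma)\delta(\sigma^{-1}\tau)$, the result is $(\hat f*\hat g)(\chi,\tau)$. Likewise, substituting $a=\sigma c^{-1}\sigma^{-1}$ in (7) gives $\widehat{f^*}=(\hat f)^*$.

For density, let $V$ be the uniform closure of the range. The functions $\hat k(\chi)\varphi(\dot\sigma)$ span a dense subspace of $C_0(\Gamma)$. So by (8), $V$ is stable under multiplication by $C_0(\Gamma)$.

At each point of $\Gamma$ some $|\hat f|$ is nonzero. Given $F\in C_c(\Gamma;\widetilde\Sigma)$, we can therefore choose $f_1,\dots,f_n$ with $w=\sum_i|\hat f_i|^2>0$ on $\operatorname{supp}|F|$. The functions $F\overline{\hat f_i}/w$, extended by zero, belong to $C_c(\Gamma)$. Hence

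$$F=\sum_i\bigl(F\overline{\hat f_i}/w\bigr)\hat f_i\in V.$$

It follows that $\mathcal B\subset V$. To control supports when approximating elements of $\mathcal B_K$, multiply by a fixed $\varphi\in C_c(G)$ equal to $1$ on $K$. ∎

## 5. The estimate

For motivation, suppose that $\Sigma$ is a group. Then $L(f)$ is an integral over $G$ of operators $T_\gamma$, one for each coset, and $T_\gamma^*T_\gamma$ comes from the commutative algebra $C_c(A)$. For groupoids the individual operators $T_\gamma$ are not directly available. We show that the Cauchy–Schwarz inequality for their integral can be proved without them.

Write $\alpha(\varphi)(u)=\int\varphi\,d\alpha^u$. For a bounded continuous function $\psi$ on $X$, write $\psi\cdot h=(\psi\circ r)h$. If $\psi\ge0$ and $L$ is a representation of $C_c(\Sigma)$, then

$$0\le L(h^**(\psi\cdot h))\le\|\psi\|_\infty L(h^**h).\tag{9}$$

Indeed, (2) gives $h^**(\psi\cdot h)=(\sqrt\psi\cdot h)^**(\sqrt\psi\cdot h)$, and the same applies to $\|\psi\|_\infty-\psi$.

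**Lemma 4.** *Let $L$ be a representation of $C_c(\Sigma)$, let $f\in C_c(\Sigma)$, and put $k=(f^**f)|_A$. Suppose that $c\geq0$ satisfies*

$$\|L(g^**(k\cdot g))\|\le c\,\|L(g)\|^2\qquad\text{for all }g\in C_c(\Sigma).$$

*Then $\|L(\varphi f)\|^2\le c\,\|\alpha(\varphi^2)\|_\infty$ for every real $\varphi\in C_c(G)$.*

*Proof.* Fix a unit vector $v$ and put $\omega(h)=\langle v,L(h)v\rangle$, with the inner product linear in the second variable. For $\xi,\eta\in C_c(G*\Sigma)$ define $[\xi,\eta]\in C_c(\Sigma)$ by

$$[\xi,\eta](\rho)=\iint\overline{\xi(\gamma,\tau)}\,\eta(\gamma,\tau\rho)\,d\alpha^{r(\tau)}(\gamma)\,d\lambda_{r(\rho)}(\tau).$$

*Positivity.* If $\xi=\sum_i\varphi_i\otimes g_i$, then (2) gives

$$[\xi,\xi]=\sum_{i,j}g_i^**\bigl(\alpha(\bar\varphi_i\varphi_j)\cdot g_j\bigr).$$

The matrix $(\alpha(\bar\varphi_i\varphi_j))$ is a Gram matrix at each point of $X$, so it has a continuous positive square root $(b_{ij})$. With $h_l=\sum_jb_{lj}\cdot g_j$ we get $[\xi,\xi]=\sum_lh_l^**h_l$. Hence $\omega([\xi,\xi])\ge0$. By density this holds for all $\xi$, so the form $\omega([\cdot,\cdot])$ satisfies Cauchy–Schwarz.

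*Two vectors.* Fix $g\in C_c(\Sigma)$, put $h=(\varphi f)*g$, and take

$$\xi=\varphi\otimes h,\qquad\eta(\dot\sigma,\tau)=\int f(\sigma a)\,g(a^{-1}\sigma^{-1}\tau)\,da.$$

The function $\eta$ is well defined and continuous. Its support lies in $p(\operatorname{supp}f)\times(\operatorname{supp}f)(\operatorname{supp}g)$. We claim that

$$[\xi,\xi]=h^**(\alpha(\varphi^2)\cdot h),\qquad[\xi,\eta]=h^**h,\qquad[\eta,\eta]=g^**(k\cdot g).\tag{10}$$

The first identity was just noted. The second holds because $\int\varphi(\gamma)\eta(\gamma,\tau)\,d\alpha^{r(\tau)}(\gamma)=h(\tau)$ by (1). For the third, put $u=r(\rho)$ and compute:

$$\begin{aligned}
{}[\eta,\eta](\rho)&=\iint\overline{f(\sigma)g(\sigma^{-1}\tau)}\;\eta(\dot\sigma,\tau\rho)\,d\lambda^{r(\tau)}(\sigma)\,d\lambda_u(\tau)\\
&=\iint\overline{f(\sigma)g(\mu)}\;\eta(\dot\sigma,\sigma\mu\rho)\,d\lambda_{r(\mu)}(\sigma)\,d\lambda_u(\mu)\\
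&=\int\overline{g(\mu)}\int\Bigl(\int\overline{f(\sigma)}f(\sigma a)\,d\lambda_{r(\mu)}(\sigma)\Bigr)g(a^{-1}\mu\rho)\,da\,d\lambda_u(\mu).
\end{aligned}$$

The first line expands $\bar\eta$ and uses (1). For the second, substitute $\sigma=\tau\mu^{-1}$, which turns $d\lambda^{r(\tau)}(\sigma)$ into $d\lambda_u(\mu)$, then exchange the integrals and substitute $\tau=\sigma\mu$. The third line expands $\eta$. By (2) the bracket equals $k(a)$, and (10) follows.

*Conclusion.* Cauchy–Schwarz, (10) and (9) give

$$\omega(h^**h)^2\le\|\alpha(\varphi^2)\|_\infty\;\omega(h^**h)\;\omega(g^**(k\cdot g)).$$

Cancel $\omega(h^**h)=\|L(h)v\|^2$ when it is nonzero, and take the supremum over $v$:

$$\|L(\varphi f)L(g)\|^2\le c\,\|\alpha(\varphi^2)\|_\infty\|L(g)\|^2.$$

Now take $g=(\varphi f)^*$ and use the C\*-identity. ∎

**Proposition 5.**

(i) *Every representation $L$ of $C_c(\Sigma)$ or of $C_c(\Gamma;\widetilde\Sigma)$ satisfies $\|L(f)\|\le\|f\|_I$.*

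(ii) *For every compact $K\subset G$ there is a constant $C_K$ such that $\|L(f)\|\le C_K\|\hat f\|_\infty$ for all representations $L$ of $C_c(\Sigma)$ and all $f$ with $\hat f\in\mathcal B_K$.*

*Proof.* (i) Apply Lemma 4 to the trivial extension $X\to\Sigma\to\Sigma$. There $k$ is the function $u\mapsto\int|f|^2\,d\lambda_u$ on $X$, so the hypothesis holds with $c=\|k\|_\infty$ by (9). Any $f_0\in C_c(\Sigma)$ factors as $\varphi f$ with $f$ continuous and $\varphi=|f|=|f_0|^{1/2}$. Therefore

$$\|L(f_0)\|^2\le\sup_u\int|f_0|\,d\lambda_u\;\cdot\;\sup_u\int|f_0|\,d\lambda^u\le\|f_0\|_I^2.$$

This argument applies to any groupoid with a Haar system. In particular it applies to $\widetilde\Sigma$, with the Haar system built from $\alpha$ and normalised Haar measure on $\mathbb T$. Since $\mathbb T$ is central, $PF(x)=\int_{\mathbb T}\bar zF(zx)\,dz$ defines a continuous $*$-homomorphism $C_c(\widetilde\Sigma)\to C_c(\Gamma;\widetilde\Sigma)$ that fixes $C_c(\Gamma;\widetilde\Sigma)$. The twisted case follows by applying the bound to $L\circ P$.

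(ii) Put $k=(f^**f)|_A$. For $\chi\in\hat A_u$ we have $\hat k(\chi)=(\hat f^**\hat f)(\chi,u)$. So $\hat k$ is real, and $\|\hat k\|_\infty\le m_K\|\hat f\|_\infty^2$ by (6).

Fix $g\in C_c(\Sigma)$. Put $t_0=\|L(g)\|$ and $t_n=\|L(k^n\cdot g)\|$ for $n\ge1$. We have

$$(k^n\cdot g)^**(k^n\cdot g)=g^**(k^{2n}\cdot g),$$

because both sides have the same Fourier transform by (8). Thus $t_n^2\le t_0t_{2n}$. By induction, $t_1^n\le t_0^{n-1}t_n$ for $n=2,4,8,\dots$.

On each coset,

$$\int|(k^n\cdot g)(a\sigma)|\,da\le\|k^n\|_I\int|g(a\sigma)|\,da.$$

So (i) and (4) give $t_n\le\|k^n\cdot g\|_I\le\|k^n\|_I\|g\|_I$. Taking $n$th roots and using Lemma 1(i), we obtain $t_1\le\|\hat k\|_\infty t_0$.

The hypothesis of Lemma 4 therefore holds with $c=m_K\|\hat f\|_\infty^2$. Fix a real $\varphi\in C_c(G)$ equal to $1$ on $K$. Then $\varphi f=f$, and we may take $C_K^2=m_K\|\alpha(\varphi^2)\|_\infty$. ∎

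## 6. The isomorphisms

**Proof of (b).** By Lemma 3 we may regard both $C_c(\Sigma)$ and $C_c(\Gamma;\widetilde\Sigma)$ as dense $*$-subalgebras of $\mathcal B$, with continuous inclusions. Let $\mathcal C$ be either one. Call a $*$-homomorphism $\mathcal B\to B(H)$ *admissible* if it is bounded on each $\mathcal B_K$.

An admissible homomorphism restricts to a representation of $\mathcal C$. Conversely, by Proposition 5 and (6), every representation of $\mathcal C$ is bounded on each $\mathcal C\cap\mathcal B_K$. It therefore extends by continuity to an admissible homomorphism.

So the supremum over admissible homomorphisms restricts to the full norm on both subalgebras. On $\mathcal B_K$ it is at most $m_K\|\cdot\|_\infty$, by Proposition 5(i) and (6). It is thus a C\*-seminorm on $\mathcal B$ for which both subalgebras are dense, and their completions coincide. ∎

**Proof of (c).** By (6), convergence in $\mathcal B$ implies convergence in both the reduced norm and the Hilbert module norm. So $\mathcal B$ lies in the Hilbert module of the twist, and its image in $C_r^*(\Gamma;\widetilde\Sigma)$ acts on it by convolution. The transforms $\hat g$ are dense in both the module and the algebra. It remains to show that $\|f\|_r=\|\hat f\|_r$.

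Let $d\chi$ be the Plancherel measure on $\hat A_u$. By (4), Plancherel's theorem on $A_u$, and Tonelli's theorem,

$$\langle g,g\rangle(u)=\int|g^*|^2\,d\lambda^u=\int_{\hat A_u}\!\int|\hat g^*(\chi,\sigma)|^2\,d\alpha^u(\dot\sigma)\,d\chi=\int_{\hat A_u}\langle\hat g,\hat g\rangle(\chi)\,d\chi.\tag{11}$$

Tonelli applies because the integrand is continuous and vanishes off a $\sigma$-compact set.

Fix $f$ and $c\ge0$. For $g\in C_c(\Sigma)$ put

$$\Delta_g=c^2\langle\hat g,\hat g\rangle-\langle\hat f*\hat g,\hat f*\hat g\rangle.$$

This function is continuous on $\hat A$, and integrable on each $\hat A_u$ by (11). By the definition of the reduced norms and (11),

$$\|\hat f\|_r\le c\iff\Delta_g\ge0\ \text{ for all }g,$$

$$\|f\|_r\le c\iff\int_{\hat A_u}\Delta_g\,d\chi\ge0\ \text{ for all }g\text{ and }u.$$

The first condition implies the second. Conversely, assume the second. For $k\in C_c(A)$, the function $g'=(k^*\cdot g^*)^*$ has transform $\hat g(\chi,\sigma)\hat k(\chi\sigma)$ by (8). Hence $\Delta_{g'}=|\hat k|^2\Delta_g$, and so

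$$\int_{\hat A_u}|\hat k|^2\Delta_g\,d\chi\ge0.$$

By Lemma 1(i), we may replace $\hat k$ here by any element of $C_0(\hat A)$. Since $\Delta_g$ is continuous and $d\chi$ has full support, $\Delta_g\ge0$.

The reduced norms therefore agree. Both isomorphisms extend $f\mapsto\hat f$, so they commute with the quotient maps onto the reduced algebras. ∎

## Appendix. The objects in the statement

The following standard facts are needed to state the theorem; see [MRW, §3] and [IKRSW1, §2]. We include proofs to show that they need no countability.

**The Haar system $\alpha$.** Define $Q:C_c(\Sigma)\to C_c(G)$ by $Qf(\dot\sigma)=\int f(\sigma a)\,da$. Note that $Q(\varphi g)=\varphi\,Qg$. For compact $K\subset G$, choose $g\ge0$ with $Qg>0$ on $K$, and multiply it by a function on $G$ so that $Qg=1$ on $K$. This shows that $Q$ is onto, and maps the nonnegative functions onto the nonnegative functions.

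The integral

$$\int(Qg\circ p)f\,d\lambda^u=\iint\delta(\sigma)g(a\sigma)f(\sigma)\,da\,d\lambda^u(\sigma)$$

is symmetric in $f$ and $g$: substitute $\sigma\mapsto a^{-1}\sigma$ and then $a\mapsto a^{-1}$. Taking $Qg=1$ on $p(\operatorname{supp}f)$ shows that $Qf=0$ implies $\int f\,d\lambda^u=0$. So (1) defines Radon measures $\alpha^u$. They inherit continuity, left invariance and the support condition from $\lambda$.

**The dual bundle.** By the proof of Lemma 1, and the untwisted case of Proposition 5(i) applied to $A$, the space $\hat A$ is the spectrum of $C^*(A)$. Its projection to $X$ is continuous because $\widehat{\psi k}(\chi)=\psi(u)\hat k(\chi)$ for $\psi\in C_0(X)$ and $\chi\in\hat A_u$. Finally,

$$\chi(b)\hat k(\chi)=\int k(ab)\overline{\chi(a)}\,da,\qquad\hat k(\chi\sigma)=\delta(\sigma)\int k(\sigma^{-1}a\sigma)\overline{\chi(a)}\,da.$$

Both right-hand sides are jointly continuous, by Lemma 1(ii) with a cutoff in $b$ or $\sigma$. As $k$ is arbitrary, the pairing $(\chi,b)\mapsto\chi(b)$ and the action of $\Sigma$ are continuous. The action descends to a continuous action of $G$ because $A$ acts trivially and $p$ is open.

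## References

[BHM1] A. Buss, R. Holkar, R. Meyer, *A universal property for groupoid C\*-algebras. I*, Proc. London Math. Soc. 117 (2018); arXiv:1612.04963.

[BHM2] A. Buss, R. Holkar, R. Meyer, *A universal property for groupoid C\*-algebras. II. Fell bundles*, arXiv:2604.04397 (2026).

[BM] A. Buss, R. Meyer, *Iterated crossed products for groupoid fibrations*, arXiv:1604.02015.

[Gr] P. Green, *The local structure of twisted covariance algebras*, Acta Math. 140 (1978), 191–250.

[IKRSW1] M. Ionescu, A. Kumjian, J. N. Renault, A. Sims, D. P. Williams, *C\*-algebras of extensions of groupoids by group bundles*, J. Funct. Anal. 280 (2021); arXiv:2001.01312.

[IKRSW2] M. Ionescu, A. Kumjian, J. N. Renault, A. Sims, D. P. Williams, *Pushouts of extensions of groupoids by bundles of abelian groups*, arXiv:2107.05776. Numbering follows the July 2021 version.

[K] A. Kumjian, *On equivariant sheaf cohomology and elementary C\*-bundles*, J. Operator Theory 20 (1988), 207–240.

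[MRW] P. S. Muhly, J. N. Renault, D. P. Williams, *Continuous-trace groupoid C\*-algebras. III*, Trans. Amer. Math. Soc. 348 (1996), 3621–3641.

[PP] M. Pimsner, S. Popa, *Entropy and index for subfactors*, Ann. Sci. École Norm. Sup. 19 (1986), 57–106.

[R1] J. Renault, *Représentation des produits croisés d'algèbres de groupoïdes*, J. Operator Theory 18 (1987), 67–97.

[R2] J. Renault, *The C\*-algebra of a twisted groupoid extension*, arXiv:2012.02995.
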